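\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[The bialgebra property for KHAs]{A short proof of the bialgebra property for K-theoretic Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KHA}{\mathrm{KHA}}

\begin{document}

\begin{abstract}
P\u{a}durariu showed that the positive and negative extensions of the K-theoretic Hall algebra (KHA) of a symmetric quiver with potential are bialgebras, under a K\"unneth assumption. We give a short proof, which works for all quivers. Its main step is a relation between Koszul complexes on a smooth variety. This relation follows from B\'ezout's identity and does not involve the potential. The projection formula carries it over to matrix factorizations.
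\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hall algebras for quivers with potential}
Fix a finite quiver $Q=(I,E)$, a potential $W$, and a torus $T\subset(\mathbb{C}^*)^E$ preserving $W$. Let $q_\varepsilon$ be the character by which $T$ scales the edge $\varepsilon$, and put $\K:=K_0(BT)_{\mathbb{Q}}$. Representations of dimension $d\in\mathbb{N}^I$ form a stack $\X(d)=R(d)/G(d)$. We work with the Grothendieck groups of matrix factorizations (equivalently, of categories of singularities)
\[K(d^1,\dots,d^n):=K_0\big(\mathrm{MF}_T(\X(d^1)\times\cdots\times\X(d^n),W)\big)_{\mathbb{Q}}.\]
Here $T$ acts diagonally, and the function is the sum of the functions $\Tr W$ on the factors. Extensions with subobject of dimension $a$ and quotient of dimension $b$ give a correspondence
\[\X(a)\times\X(b)\xleftarrow{\ q\ }\X(a,b)\xrightarrow{\ p\ }\X(a+b)\]
and a map $m_{a,b}:=p_*q^*:K(a,b)\to K(a+b)$. The product $x*y:=m_{a,b}(x\boxtimes y)$ makes $\KHA:=\bigoplus_d K(d)$ an associative $\K$-algebra \cite[Theorem 3.3]{P1}. It is the K-theoretic version of the Hall algebra of Kontsevich--Soibelman \cite{KS}.

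\subsection{The coproduct}
Let $Z=(z_{ij})_{i\in I,\,1\leq j\leq d_i}$ be the alphabet of Chern roots of the duals of the tautological bundles on $\X(d)$. The group $K(d^1,\dots,d^n)$ is a module over the ring $\Lambda(d^1,\dots,d^n)$ of Laurent polynomials over $\K$ in alphabets $Z_1,\dots,Z_n$ which are symmetric in each alphabet at each vertex. We write $Z_{kl}:=Z_k\sqcup Z_l$. Put
\[\zeta_{ii'}(z):=\frac{\prod_{\varepsilon:i\to i'}(1-q_\varepsilon^{-1}z^{-1})}{(1-z^{-1})^{\delta_{ii'}}},\qquad
\zeta(Z,Z'):=\prod_{i,j,i',j'}\zeta_{ii'}\bigg(\frac{z_{ij}}{z'_{i'j'}}\bigg),\]
and $\tau(Z,Z'):=\zeta(Z,Z')/\zeta(Z',Z)$. Let $\Phi_{a,b}:K(a+b)\to K(a,b)$ be the pullback along the direct sum map. The coproduct of \cite{P2} is built from the functor $q_*p^*$. By Proposition \ref{pushpull}, this functor induces $\Phi_{a,b}/\zeta(Z_2,Z_1)$, expanded for $|Z_1|\ll|Z_2|$.

\subsection{The extended algebras}
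The $\K$-algebra $\A^{\geq}_T$ is obtained from $\KHA$ by adjoining commuting elements $h_{i,n}$, for $i\in I$ and $n\geq0$, subject to
\begin{equation}\label{rel}
y*h_i(w)=h_i(w)*\big(\tau(Z,w)\,y\big)\qquad\text{for }y\in K(d).
\end{equation}
Here $h_i(w):=\sum_n h_{i,n}w^{-n}$, the variable $w$ is a one-letter alphabet at the vertex $i$, and \eqref{rel} is an equality of Laurent series in $w^{-1}$. The algebra $\A^{\leq}_T$ is obtained in the same way from $\KHA^{\mathrm{op}}$, using $h_i(w):=\sum_n h_{i,n}w^{n}$, the factor $\tau(w,Z)$, and Laurent series in $w$.\footnote{In \cite[Subsection 3.2]{P2}, the factor for $\A^{\leq}_T$ is printed with its two vertex indices transposed. We attach $w$ to the vertex $i$, as the coproduct formula requires. The two versions agree when $\zeta_{ii'}=\zeta_{i'i}$.}

Let $\A$ be one of these algebras. Let $\A^{(n)}$ be the corresponding algebra for the disjoint union of $n$ copies of $(Q,W)$, with $T$ acting diagonally. It is generated by the groups $K(d^1,\dots,d^n)$ and by $n$ families of series $h^{(1)}_i(w),\dots,h^{(n)}_i(w)$. The external product is an algebra map $\A^{\otimes n}\to\A^{(n)}$. Put $h(Z):=\prod_{i,j}h_i(z_{ij})$, and define
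\[\Delta(h_i(w)):=h^{(1)}_i(w)h^{(2)}_i(w),\qquad \Delta(y):=\sum_{a+b=d}\Delta_{a,b}(y)\quad\text{for }y\in K(d),\]
where
\begin{equation}\label{cop}
\Delta_{a,b}(y):=
\begin{cases}
h^{(1)}(Z_2)*\big(\Phi_{a,b}(y)/\zeta(Z_2,Z_1)\big)&\text{for }\A^{\geq}_T,\\[2pt]
\big(\Phi_{a,b}(y)/\zeta(Z_1,Z_2)\big)*h^{(2)}(Z_1)&\text{for }\A^{\leq}_T.
\end{cases}
\end{equation}
In \eqref{cop} we expand for $|Z_1|\ll|Z_2|$ and let all the variables act on $\Phi_{a,b}(y)$. The result lies in a completion $\widehat{\A}^{(2)}$, see Subsection \ref{ext}. The counit $\epsilon$ sends $h_i(w)$ to $1$ and kills $K(d)$ for $d\neq0$. We write $\Delta_k$ and $\epsilon_k$ for these operations applied to the $k$th copy of $Q$.

\begin{thm}\label{main}
Let $(Q,W)$ be a quiver with potential, let $T$ be a torus preserving $W$, and let $\A$ be $\A^{\geq}_T$ or $\A^{\leq}_T$.

(a) The formulas above define an algebra map $\Delta:\A\to\widehat{\A}^{(2)}$. It satisfies $\Delta_1\Delta=\Delta_2\Delta$ and $\epsilon_1\Delta=\epsilon_2\Delta=\mathrm{id}$.

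(b) Suppose that, for all $a$ and $b$, the external product is an isomorphism
\begin{equation}\label{kun}
K(a)\otimes_{\K}K(b)\xrightarrow{\ \sim\ }K(a,b).
\end{equation}
Then $\widehat{\A}^{(2)}=\A\,\widehat{\otimes}\,\A$, and $(\A,*,\Delta,\epsilon)$ is a bialgebra over $\K$.
\end{thm}

This recovers \cite[Theorem 1.1]{P2}. There $Q$ is symmetric, the target of $\Delta$ is a completion of the groups $K(a,b)$ as in part (a), see \cite[Subsection 3.3.3]{P2}, and a K\"unneth assumption serves to regard this target as a tensor square. That assumption is phrased using two copies of $T$, and we compare it with \eqref{kun} in Subsection \ref{twotori}. Part (a) needs neither version. We do not discuss the Hopf pairing of \cite[Theorem 1.2]{P2}.

\subsection{Related work}
Theorem \ref{main} is an analogue of Green's theorem \cite{G}. Cohomological versions are due to Davison \cite{D}, Latyntsev \cite{La}, and Jindal--Kaubrys--Latyntsev \cite{JKL}. For shuffle algebras, see Negu\c{t} \cite{N}.

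The proof in \cite{P2} derives a shuffle formula from Kapranov's exceptional collection and an induction on supports. It then passes to the fixed locus of a maximal torus of $G(d)$, using a localization theorem for categories of singularities and two injectivity statements. The argument closest to ours is that of Liu \cite[Section 4]{Li}, who proves the compatibility for a vertex coproduct by means of base change and virtual localization on dg-schemes. The idea of using only the group $\mathbb{C}^*$ which scales one direct summand appears there, following \cite{La}.

Our observation is that it is enough to localize one class, namely the unit in the ordinary K-theory of a smooth variety, and that this can be done by hand with resultants. So we need no localization theorem, no derived fibre products, and no shuffle formula. Proposition \ref{lef}, which carries out this step, is for zero potential the classical Lefschetz formula of \cite{Ni}, \cite{BFQ}, \cite{T}. The use of projective embeddings in this context goes back to \cite{Ni}, \cite{BFQ}, and the passage from a ring to its modules goes back to Segal \cite{S}.

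\subsection{Plan of the paper}
Section \ref{s2} lists the formal properties of matrix factorizations that we use, and computes $q_*p^*$. Section \ref{s3} contains a Mackey formula for $\Phi$ and $m$, followed by the proof of Theorem \ref{main}. Section \ref{s4} consists of complements which are not used in the proof.

\section{Preliminaries}\label{s2}

\subsection{Notations}
We work over $\mathbb{C}$, functors are derived, and Grothendieck groups have rational coefficients. Tensor products of $\K$-modules are over $\K$. Let a reductive group $L$ act on a smooth quasi-projective variety $X$. We write $K^L(X)$ for the Grothendieck ring of equivariant coherent sheaves, or equivalently of vector bundles, and $\Rep(L):=K^L(\mathrm{pt})$. The Euler class of a vector bundle $N$ is $\eu(N):=\sum_j(-1)^j[\wedge^jN^\vee]$.

\subsection{Matrix factorizations}
For an invariant function $\phi$ on $X$, let $K^L(X,\phi)$ be the Grothendieck group of equivariant coherent factorizations of $\phi$. We use the following standard facts, see \cite[Section 3]{BFK}. Classes are additive in short exact sequences, and every factorization has a finite resolution by locally free ones. There are functorial pullbacks and proper pushforwards, which commute with external products and with restriction to subgroups. The group $K^L(X,\phi)$ is a $K^L(X)$-module. For a proper map $p$ and a closed embedding $\iota$ of smooth varieties, there are projection formulas
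\begin{equation}\label{proj}
p_*(p^*\alpha\cdot u)=\alpha\cdot p_*u,\qquad \iota_*(\gamma\cdot\iota^*u)=\iota_*\gamma\cdot u,
\end{equation}
where $\alpha,\gamma$ are classes of sheaves and $u$ is a class of factorizations.

The self-intersection formula
\begin{equation}\label{self}
\iota^*\iota_*u=\eu(N_\iota)\,u,
\end{equation}
where $N_\iota$ is the normal bundle, holds for factorizations for the same reason as for sheaves. Namely, let $\mathcal{F}$ be a locally free factorization. Restrict a finite locally free resolution of $\iota_*\mathcal{F}$ along $\iota$. The homology of the resulting complex consists of the factorizations $\wedge^jN_\iota^\vee\otimes\mathcal{F}$, because the usual identification of the Tor sheaves is functorial. Their alternating sum is the right hand side of \eqref{self}.

\subsection{Completions}\label{compl}
For a graded module $M=\bigoplus_{k\in\mathbb{Z}}M_k$, let $\widehat{M}\supset M$ be the module of series $\sum_k m_k$ with $m_k=0$ for $k\gg0$. The \emph{opposite completion} is obtained by reversing the grading.

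Let $\lambda$ be a central cocharacter of $L$ which acts trivially on $X$. Then $K^L(X)$ and $K^L(X,\phi)$ are graded by $\lambda$-weights. If a vector bundle $N$ has a single nonzero weight, the two extreme terms of $\eu(N)$ are the units $1$ and $\pm\det N^\vee$. So $\eu(N)$ is invertible in both completions. Hence $\eu$ extends to a homomorphism from the group of classes without weight zero part to the units of either completion.

\subsection{Quivers}
The scalars of the groups $G(d^k)$ give a $\mathbb{Z}^n$-grading on $K(d^1,\dots,d^n)$, for which the letters of $Z_k$ have degree $1$ in the $k$th position. The maps $m$ and $\Phi$ preserve the total degree. For $g\in\Lambda(a+b)$ we have
\begin{equation}\label{lin}
g\,m_{a,b}(\xi)=m_{a,b}\big(g(Z_{12})\,\xi\big),\qquad \Phi_{a,b}(gy)=g(Z_{12})\,\Phi_{a,b}(y),
\end{equation}
the first by \eqref{proj}. For $I$-graded vector bundles $A$ and $B$, put
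\[\mathcal{E}(A,B):=\sum_{\varepsilon:i\to i'}q_\varepsilon[\Hom(A_i,B_{i'})]-\sum_{i\in I}[\Hom(A_i,B_i)].\]
Let $\V_k$ be the tautological bundle of the $k$th factor of a product of stacks $\X(d^k)$. Comparing Chern roots gives
\begin{equation}\label{euzeta}
\eu\big(\mathcal{E}(\V_k,\V_l)\big)=\zeta(Z_k,Z_l).
\end{equation}

Let $d=a+b$. Let $\mathrm{Gr}:=\prod_i\mathrm{Gr}(a_i,\mathbb{C}^{d_i})$, with tautological subbundle $\mathcal{S}$ and quotient bundle $\mathcal{Q}$. Let $Y(a,b)\subset\mathrm{Gr}\times R(d)$ be the variety of pairs $(S,v)$ such that $v$ preserves $S$. Then $\X(a,b)=Y(a,b)/G(d)$, and $p$ is the projection to $R(d)$. The variety $Y(a,b)$ is the kernel of the surjection of vector bundles on $\mathrm{Gr}$
\[R(d)\otimes\mathcal{O}\to\bigoplus_{\varepsilon:i\to i'}q_\varepsilon\Hom(\mathcal{S}_i,\mathcal{Q}_{i'}).\]
So it is smooth, and its tangent bundle satisfies
\begin{equation}\label{tan}
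[R(d)]-[T_{Y(a,b)}]=\mathcal{E}(\mathcal{S},\mathcal{Q}).
\end{equation}

\subsection{The functor $q_*p^*$}
The next statement is \cite[Proposition 3.1(b)]{P2}. We include a proof, since it identifies \eqref{cop} with the geometric definition of the coproduct.

\begin{prop}\label{pushpull}
Let $\mathcal{F}$ be a locally free factorization on $\X(a+b)$, and decompose $q_*p^*\mathcal{F}$ according to the degree in $Z_2$. The classes of the components add up to $\Phi_{a,b}[\mathcal{F}]/\zeta(Z_2,Z_1)$ in $\widehat{K}(a,b)$.
\end{prop}

\begin{proof}
The stack $\X(a,b)$ is the quotient of $R(a,b)=R(a)\times R(b)\times N$ by a parabolic group whose unipotent radical is a vector group $\mathfrak{u}$, and $[N]-[\mathfrak{u}]=\mathcal{E}(\V_2,\V_1)$. Thus $q_*p^*\mathcal{F}$ is the totalization of the Chevalley--Eilenberg complex with terms $\wedge^j\mathfrak{u}^\vee\otimes\Gamma(R(a,b),\mathcal{F})$. Filter each term by the powers of the ideal generated by $N^\vee$. This filtration is finite in each degree, because $N^\vee$ has degree $-1$. Its associated graded is $\wedge^j\mathfrak{u}^\vee\otimes\mathrm{Sym}(N^\vee)\otimes\mathcal{F}|_{R(a)\times R(b)}$. The alternating sum over $j$ is $\eu(\mathfrak{u})\eu(N)^{-1}\Phi_{a,b}[\mathcal{F}]$, and we conclude by \eqref{euzeta}.
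\end{proof}

\section{The product-coproduct compatibility}\label{s3}

\subsection{A Mackey formula}
Let $a+b=c+f=d$, and let $\mathbf{S}$ be the set of solutions $(e_1,\dots,e_4)$ in $\mathbb{N}^I$ of
\[e_1+e_2=a,\quad e_3+e_4=b,\quad e_1+e_3=c,\quad e_2+e_4=f.\]
Each solution gives maps
\[K(a,b)\xrightarrow{\ \Psi\ }K(e_1,e_2,e_3,e_4)\xrightarrow{\ \mu\ }K(c,f).\]
The map $\Psi$ is the pullback along the product of the two direct sum maps. The map $\mu$ is the pull-push through $\X(e_1,e_3)\times\X(e_2,e_4)$, so it is the Hall multiplication of $Q\sqcup Q$. We grade the middle group by the degree in $Z_{24}$ and the last group by the degree in its second alphabet. Then $\mu$ preserves degrees.

\begin{prop}\label{mackey}
For $\xi\in K(a,b)$, the following holds in either completion of $K(c,f)$:
\[\Phi_{c,f}\,m_{a,b}(\xi)=\sum_{\mathbf{S}}\mu\big(\zeta(Z_1,Z_4)\,\zeta(Z_2,Z_3)\,\Psi(\xi)\big).\]
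\end{prop}

\begin{proof}
Put $L:=T\times G(c)\times G(f)$, $V:=R(d)$, and $Y:=Y(a,b)$. Let $\lambda$ be the cocharacter of scalars in $G(f)$ which gives the grading, or its inverse for the opposite completion. Let $\sigma:V^\lambda\to V$ and $\iota:Y^\lambda\to Y$ be the inclusions of the fixed loci. We have $V^\lambda=R(c)\times R(f)$, so the left hand side is $\sigma^*p_*q^*\xi$. Using the Pl\"ucker embedding of $\mathrm{Gr}$, we may apply Proposition \ref{lef} below, which gives
\[\sigma^*p_*q^*\xi=p^\lambda_*\bigg(\frac{\eu(N_\sigma)}{\eu(N_\iota)}\,\iota^*q^*\xi\bigg).\]

A pair $(S,v)$ is fixed exactly when both $S$ and $v$ split along $\mathbb{C}^d=\mathbb{C}^c\oplus\mathbb{C}^f$. Hence
\[Y^\lambda=\bigsqcup_{\mathbf{S}}Y(e_1,e_3)\times Y(e_2,e_4).\]
On each component, $p^\lambda$ is the product of the two maps $p$, and we have $\mathcal{S}=\V_1\oplus\V_2$ and $\mathcal{Q}=\V_3\oplus\V_4$ as families of representations. In particular, $\iota^*q^*\xi$ is the pullback of $\Psi(\xi)$. The part of \eqref{tan} of nonzero weight reads
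\[[N_\sigma]-[N_\iota]=\mathcal{E}(\V_1,\V_4)+\mathcal{E}(\V_2,\V_3).\]
By \eqref{euzeta}, the ratio of Euler classes is therefore $\zeta(Z_1,Z_4)\zeta(Z_2,Z_3)$.
\end{proof}

It remains to prove the Lefschetz formula used above.

\begin{prop}\label{lef}
Let $L$ be a connected reductive group with a central cocharacter $\lambda$. Let $U$ and $V$ be representations of $L$, and let $\phi$ be an invariant function on $V$. Let $Y\subset\mathbb{P}(U)\times V$ be a smooth closed invariant subvariety, with projection $p:Y\to V$. Consider the induced maps $\sigma:V^\lambda\to V$, $\iota:Y^\lambda\to Y$, and $p^\lambda:Y^\lambda\to V^\lambda$. Then, for $u\in K^L(Y,p^*\phi)$,
\[\sigma^*p_*u=p^\lambda_*\bigg(\frac{\eu(N_\sigma)}{\eu(N_\iota)}\,\iota^*u\bigg)\quad\text{in }\widehat{K}^L(V^\lambda,\phi).\]
\end{prop}

\begin{proof}
Let $U_k$ be the nonzero $\lambda$-weight spaces of $U$. Put
\[P_k(t):=\sum_j(-t)^j[\wedge^jU_k^\vee]\in\Rep(L)[t],\qquad
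\theta:=\eu(V/V^\lambda)\prod_{k<l}\eu(U_k\otimes U_l^\vee).\]
By Subsection \ref{compl}, $\theta$ is a unit in the completion of $\Rep(L)$. The roots of $P_k$ are the weights of $U_k$ for a maximal torus. So $\eu(U_k\otimes U_l^\vee)$ is, up to a unit, the resultant of $P_k$ and $P_l$, and it lies in the ideal $(P_k,P_l)$. After inverting $\theta$, the $P_k$ are thus pairwise comaximal, and the products $\prod_{l\neq k}P_l$ generate the unit ideal. Clearing denominators, we find $r\geq1$ and $g_k\in\Rep(L)[t]$ such that
\begin{equation}\label{bezout}
\theta^r=\sum_k g_k(t)\cdot\eu(V/V^\lambda)\prod_{l\neq k}P_l(t).
\end{equation}

Substitute $t=[\mathcal{O}(-1)]\in K^L(Y)$. The factor multiplying $g_k$ becomes the class of the Koszul complex of the tautological section of the bundle $(V/V^\lambda)\oplus\bigoplus_{l\neq k}U_l(1)$ on $Y$. This section vanishes only on $Y\cap(\mathbb{P}(U_k)\times V^\lambda)\subset Y^\lambda$. So the homology sheaves of the Koszul complex have finite filtrations by sheaves on $Y^\lambda$, and its class lies in the ideal $\iota_*K^L(Y^\lambda)$. By \eqref{bezout},
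\[\theta^r=\iota_*\gamma\quad\text{in }K^L(Y),\text{ for some }\gamma\in K^L(Y^\lambda).\]
Restricting to $Y^\lambda$ gives $\theta^r=\eu(N_\iota)\gamma$.

The potential enters only now. By \eqref{proj},
\[\theta^r\,p_*u=p_*(\iota_*\gamma\cdot u)=p_*\iota_*(\gamma\cdot\iota^*u)=\sigma_*p^\lambda_*(\gamma\cdot\iota^*u).\]
Apply $\sigma^*$ and use \eqref{self} to get $\theta^r\sigma^*p_*u=\eu(N_\sigma)\,p^\lambda_*(\gamma\cdot\iota^*u)$. In the completion, substitute $\gamma=\theta^r/\eu(N_\iota)$ and cancel $\theta^r$.
\end{proof}

\subsection{The extensions of the Hall algebra}\label{ext}
Give $h_{i,n}$ degree $n$ in $\A^{\geq}_T$ and degree $-n$ in $\A^{\leq}_T$. The defining relations are homogeneous, so $\A^{(n)}$ is $\mathbb{Z}^n$-graded. The algebra $\widehat{\A}^{(2)}$ is the direct sum, over all total degrees, of the completions with respect to the second degree. We define $\A\,\widehat{\otimes}\,\A$ in the same way. Coassociativity is understood as an equality in each degree in $\mathbb{Z}^3$.

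The two algebras can be treated together. Substituting the coefficients of $\tau(Z,w)y$ for $y$ shows that the relations of $\A^{\leq}_T$ are equivalent to
\[h_i(w)*y=\big(\tau(Z,w)\,y\big)*h_i(w).\]
Reverse the product of $\A^{\leq}_T$, and exchange the two copies of $Q$ in the target of $\Delta$. We obtain the formulas \eqref{rel} and \eqref{cop} for $\A^{\geq}_T$, with every series expanded in the opposite direction. Proposition \ref{mackey} and all the steps below hold for either direction. We therefore write the proof for $\A=\A^{\geq}_T$.

Let $H:=\K[h_{i,n}\mid i\in I,\,n\geq0]$. By \eqref{rel}, the products $u*y$ with $u\in H$ and $y\in\KHA$ span $\A$. For $\mathbf{d}=(d^1,\dots,d^n)$, the group $H^{\otimes n}\otimes K(\mathbf{d})$ is a module over the commutative ring $H^{\otimes n}\otimes\Lambda(\mathbf{d})$. We compute in completions of these modules, extend $\mu$ linearly over $H$, and map the results to $\A^{(n)}$ by $u\otimes y\mapsto u*y$. In this notation,
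\[\Delta_{a,b}(y)=\frac{h^{(1)}(Z_2)}{\zeta(Z_2,Z_1)}\,\Phi_{a,b}(y).\]

\subsection{Proof of Theorem \ref{main}, part (a)}\label{proofa}

\subsubsection{The Hall product}\label{step1}
Clearly $\Delta(1)=1$. Let $x\in K(a)$ and $y\in K(b)$. For an element of $\mathbf{S}$, put
\[\eta:=\Psi(x\boxtimes y)=\Phi_{e_1,e_2}(x)\boxtimes\Phi_{e_3,e_4}(y).\]
Proposition \ref{mackey} and \eqref{lin} give
\begin{equation}\label{left}
\Delta_{c,f}(x*y)=\sum_{\mathbf{S}}\mu\bigg(h^{(1)}(Z_{24})\,\frac{\zeta(Z_1,Z_4)\,\zeta(Z_2,Z_3)}{\zeta(Z_{24},Z_{13})}\,\eta\bigg).
\end{equation}
For $x'\in K(e_1,e_2)$, apply \eqref{rel} once for each letter of $Z_4$ to get
\[x'*h^{(1)}(Z_4)=h^{(1)}(Z_4)*\big(\tau(Z_1,Z_4)\,x'\big).\]
In each degree, this is an equality of symmetric Laurent polynomials in $Z_4$ with coefficients in $\A^{(2)}$. We may therefore let $Z_4$ act on a class in $K(e_3,e_4)$ placed on the right. This gives
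\begin{equation}\label{right}
\Delta_{e_1,e_2}(x)*\Delta_{e_3,e_4}(y)=\mu\bigg(h^{(1)}(Z_{24})\,\frac{\tau(Z_1,Z_4)}{\zeta(Z_2,Z_1)\,\zeta(Z_4,Z_3)}\,\eta\bigg).
\end{equation}
Both fractions are taken in the completion of $\Lambda(e_1,\dots,e_4)$ with respect to the degree in $Z_{24}$. They are equal, because
\[\zeta(Z_{24},Z_{13})=\zeta(Z_2,Z_1)\,\zeta(Z_2,Z_3)\,\zeta(Z_4,Z_1)\,\zeta(Z_4,Z_3).\]
So \eqref{left} is the sum of the terms \eqref{right}, and $\Delta(x*y)=\Delta(x)*\Delta(y)$.

\subsubsection{The relations}\label{step2}
The elements $\Delta(h_{i,n})$ commute with each other. Moving $h^{(1)}_i(w)h^{(2)}_i(w)$ from the right of $\Delta_{a,b}(y)$ to its left replaces $\Phi_{a,b}(y)$ by
\[\tau(Z_1,w)\,\tau(Z_2,w)\,\Phi_{a,b}(y)=\Phi_{a,b}\big(\tau(Z,w)\,y\big).\]
So $\Delta$ respects \eqref{rel}, and it defines an algebra map $\A\to\widehat{\A}^{(2)}$.

\subsubsection{The counit}
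The maps $\epsilon_k:\A^{(n)}\to\A^{(n-1)}$ respect the Hall product. They respect \eqref{rel} because $\tau(Z,w)=1$ when $Z$ is empty. They vanish unless the $k$th degree is zero, so they extend to the completions. For $y\in K(d)$ we have $\epsilon_1\Delta(y)=\epsilon_1\Delta_{0,d}(y)=y$ and $\epsilon_2\Delta(y)=\epsilon_2\Delta_{d,0}(y)=y$. Both composites also fix $h_i(w)$, so both are the identity.

\subsubsection{Coassociativity}\label{step4}
Apply \ref{step1} and \ref{step2} to $Q\sqcup Q$, and compose with the counit for one of the four resulting copies of $Q$. This shows that $\Delta_1$ and $\Delta_2$ are well defined algebra maps on $\A^{(2)}$. Each of them splits one degree into two and preserves the other, so it extends term by term to $\widehat{\A}^{(2)}$.

For $u\in H$, the element $\Delta(u)$ is a finite sum and $\Delta_1\Delta(u)=\Delta_2\Delta(u)$. Since the products $u*y$ span $\A$, it remains to consider $y\in K(d)$. Let $a+b+c=d$, and let $\Phi_{a,b,c}$ be the pullback along the triple direct sum. By \eqref{lin}, the $(a,b,c)$-components of $\Delta_1\Delta(y)$ and $\Delta_2\Delta(y)$ are obtained by multiplying $\Phi_{a,b,c}(y)$ by
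\[\frac{h^{(1)}(Z_3)h^{(2)}(Z_3)}{\zeta(Z_3,Z_{12})}\cdot\frac{h^{(1)}(Z_2)}{\zeta(Z_2,Z_1)}
\qquad\text{and}\qquad
\frac{h^{(1)}(Z_{23})}{\zeta(Z_{23},Z_1)}\cdot\frac{h^{(2)}(Z_3)}{\zeta(Z_3,Z_2)},\]
respectively. Both are $\prod_{k<l}h^{(k)}(Z_l)/\zeta(Z_l,Z_k)$, with the factor indexed by $k<l$ expanded for $|Z_k|\ll|Z_l|$. This product has finitely many terms in each degree. \qed

\subsection{Proof of Theorem \ref{main}, part (b)}
By \eqref{kun}, the Hall algebra of $Q\sqcup Q$ is $\KHA\otimes\KHA$. The relations \eqref{rel} for $x\boxtimes y$ follow from those for $x\boxtimes1$ and $1\boxtimes y$. So $\A\otimes\A$ and $\A^{(2)}$ have the same presentation, and part (a) gives all the axioms except that it proves coassociativity in $\A^{(3)}$ rather than in $\A^{\otimes3}$.

The computation in \ref{step4} can be repeated in $\A^{\otimes3}$. It reduces coassociativity to the equality of $(\Phi_{a,b}\otimes1)\Phi_{a+b,c}(y)$ and $(1\otimes\Phi_{b,c})\Phi_{a,b+c}(y)$ in $K(a)\otimes K(b)\otimes K(c)$. Both elements have image $\Phi_{a,b,c}(y)$ in $K(a,b,c)$, so the next statement finishes the proof.

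\begin{prop}
If \eqref{kun} holds for all pairs of dimension vectors, then the external product $K(a,b)\otimes K(c)\to K(a,b,c)$ is injective.
\end{prop}

\begin{proof}
Let $D(Z,Z'):=\prod_{i,j,j'}(1-z'_{ij'}/z_{ij})$ be the denominator of $\zeta(Z,Z')$. For alphabets of sizes $a$ and $b$, write $D=\sum_s g_s\otimes g'_s$ with $g_s\in\Lambda(a)$ and $g'_s\in\Lambda(b)$. We claim that, for $\xi\in K(a,b)$,
\begin{equation}\label{recover}
\sum_s g'_s(Z_2)\,\Phi_{a,b}\,m_{a,b}\big(g_s(Z_1)\,\xi\big)=(D\zeta)(Z_1,Z_2)\,\xi.
\end{equation}
Indeed, expand the left hand side by Proposition \ref{mackey}. By \eqref{lin}, each summand acquires the factor $D(Z_{12},Z_{24})$, which vanishes unless $Z_2$ is empty. The only remaining summand is indexed by $(a,0,0,b)$, and it equals the right hand side.

Let $\eta\in K(a,b)\otimes K(c)$ have zero external product. Then so does each element $(m_{a,b}\otimes1)(g_s\eta)$ of $K(a+b)\otimes K(c)$, and these elements vanish by \eqref{kun}. Now \eqref{recover} gives $(D\zeta)\eta=0$. The Laurent polynomial $D\zeta$ is a unit in the completion with respect to $Z_2$, so $\eta=0$.
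\end{proof}

\section{Complements}\label{s4}

\subsection{The two forms of the K\"unneth assumption}\label{twotori}
Let $K^{T\times T}(a,b)$ be the analogue of $K(a,b)$ in which a separate copy of $T$ acts on each factor. The assumption in \cite{P2} is that the external product identifies $K(a)\otimes_{\mathbb{Q}}K(b)$ with $K^{T\times T}(a,b)$. The direct sum map is equivariant only for the diagonal torus, so \eqref{kun} is the identification that turns $\Delta$ into a map to $\A\,\widehat{\otimes}\,\A$. It is also the form proved by Zhou--Zhu \cite[Theorem 1.1]{ZZ} for preprojective stacks and the full torus. The two forms coincide when $T$ is trivial. The next statement covers all the examples in \cite{P2}.

\begin{prop}
Suppose that $W$ is homogeneous of positive degree for some positive integer weights on the edges. Then $K(a,b)=K^{T\times T}(a,b)\otimes_{\Rep(T\times T)}\Rep(T)$. In particular, the assumption of \cite{P2} implies \eqref{kun}.
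\end{prop}

\begin{proof}
If $\Tr W$ vanishes on $R(a)\times R(b)$, both groups are representation rings and the claim is clear. Otherwise let $X_0$ be its zero locus, and let $\Gamma$ be the product of $G(a)\times G(b)$ with $T$ or with $T\times T$. By \cite[Theorem 3.14]{PV}, the group in question is the quotient of $G_0^\Gamma(X_0)$ by the classes of perfect complexes. Scaling the edges gives an equivariant map $\mathbb{A}^1\times X_0\to X_0$ which joins the identity to a constant map. By homotopy invariance of $G_0$ \cite[Theorem 5.4.17]{CG}, the classes of perfect complexes thus form the submodule $\Rep(\Gamma)[\mathcal{O}_{X_0}]$.

It is therefore enough to prove the claim for $G_0$. For a surjective character $\chi$ of a group $\Gamma$, excision for $X_0\times\mathbb{C}^*\subset X_0\times\mathbb{A}^1$ and homotopy invariance give $G_0^{\ker\chi}(X_0)=G_0^\Gamma(X_0)/(1-\chi)$. Apply this successively to a basis of the characters of $(T\times T)/T$.
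\end{proof}

We do not know whether this implication holds for all potentials. Part (a) of Theorem \ref{main} applies in any case.

\subsection{Change of scalars and twists}
In each degree, Proposition \ref{mackey} is an equality of $\K$-linear maps. So Theorem \ref{main} holds after extending scalars from $\K$ to any commutative $\K$-algebra, and \eqref{kun} is only needed after this extension. This includes the localized KHAs, defined over $\mathrm{Frac}\,\K$.

The function $\tau(Z,w)$ can have a zero or a pole at $w=\infty$, even when $Q$ is symmetric, and a pole forces $h_{i,0}*y=0$ in $\A^{\geq}_T$. Our proof is unaffected, since it uses only the presentation of $\A$. For preprojective KHAs it is customary to avoid this by twisting the product with a line bundle, see \cite[Section 4]{N}. Theorem \ref{main} holds for such twists as well. Choose units $\kappa_{ii'}(z)$ of $\K[z^{\pm1}]$, replace $\zeta_{ii'}$ by $\kappa_{ii'}\zeta_{ii'}$, and replace $m(\xi)$ by $m(\kappa(Z_1,Z_2)\xi)$. Of the four factors of $\kappa(Z_{12},Z_{34})$, two twist $\mu$ and two twist $\zeta(Z_1,Z_4)\zeta(Z_2,Z_3)$. So Proposition \ref{mackey} keeps its form, and the rest of the proof is unchanged.

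\subsection{An example}
Identities in a KHA cannot always be tested on the fixed locus of a maximal torus of $G(d)$. Consider the symmetric quiver with edges $x:1\to2$ and $y:2\to1$ and a loop $\omega$ at the vertex $1$. Let $W=\omega yx-\omega$, let $T$ be trivial, and let $d=(1,1)$. Then $\Tr W=\omega(xy-1)$. On the fixed locus $x=y=0$ this function has no critical points, so the category of matrix factorizations is zero there. On the other hand, the factorization $(\omega,xy-1)$ restricts on the plane $x=1$ to $(\omega,y-1)$, whose class is nonzero by Kn\"orrer periodicity. Thus $K(d)\neq0$, and restriction to the fixed locus is not injective. The proof in Section \ref{s3} does not use such an injectivity.

\end{document}
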